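\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{quest}[thr]{Question}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{claim}[thr]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}

\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Mat{\mathrm{Mat}}
\def\sln{\mathfrak{sl}_n}
\def\sun{\mathfrak{su}(n)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Bounds for the Lie length of matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ generate the Lie algebra $\sln(\F)$. For dimension reasons, the brackets in $S$ of length at most $n^2-2$ span $\sln(\F)$. We show that length $n^2-n$ can be necessary if $n\geqslant5$ is a power of an odd prime $p=\operatorname{char}\F$, so the Lie analogue of Paz's conjecture fails. In characteristic zero, length $n^{1+o(1)}$ suffices if one generator is generic, whatever the others are, and length $6n$ suffices if one generator has rank one.
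\end{abstract}

\maketitle

Let $\F$ be a field, and let $S$ be a set that generates $\sln(\F)$, the Lie algebra of traceless $n\times n$ matrices. We define $L_1$ as the linear span of $S$, and we put $L_{k+1}=L_k+[L_1,L_k]$. The Jacobi identity gives $[L_i,L_j]\subset L_{i+j}$, so $L_k$ contains every iterated bracket of at most $k$ elements of $S$.

\begin{defn}
The \textit{Lie length} $\ell(S)$ is the least $k$ such that $L_k=\sln(\F)$.
\end{defn}

The spaces $L_k$ grow strictly until they reach $\sln(\F)$, so $\ell(S)\leqslant n^2-2$. For ordinary matrix products, the corresponding trivial bound is far from the truth. Paz~\cite{Paz} conjectured that products of length at most $2n-2$ in any generating set span $\Mat_n(\F)$, and Vorotnikov, Glebskii, Shipova and Afanasev~\cite{VGSA} have recently proved the bound $3n/\sqrt2-2$ over every field. Much less is known for brackets.

\begin{quest}\label{quest}
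Is $\ell(S)=O(n)$, or at least $\ell(S)=o(n^2)$, for all $\F$ and $S$?
\end{quest}

The Lie version of the length problem was taken up by Jia and Capel~\cite[Section~6]{JC}, who deal with the real form $\sun$ of $\sln(\mathbb C)$. They give numerical evidence that the Lie length is logarithmic when all the generators are generic, and they point out the absence of general upper bounds in the literature.

Our first result answers Question~\ref{quest} in the negative. In every odd characteristic, it determines the largest Lie length up to $O(n)$ for infinitely many $n$. We write $E_{i,j}$ for the matrix units, and we number rows and columns from $0$ to $n-1$.

\begin{thr}\label{thrp}
Let $\F$ have characteristic $p>2$, and let $n\geqslant5$ be a power of $p$. Then
$$J=E_{0,1}+E_{1,2}+\ldots+E_{n-2,n-1}\quad\text{and}\quad K=E_{n-1,0}+2E_{n-1,1}+E_{n-1,2}$$
generate $\sln(\F)$, and $\ell(\{J,K\})\geqslant n^2-n$.
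\end{thr}

The matrix $K$ has rank one. No such example exists in characteristic zero.

\begin{thr}\label{thrrank}
Let $\operatorname{char}\F=0$ and $n\geqslant3$. If $S$ generates $\sln(\F)$ and $L_k$ contains a matrix of rank one, then $\ell(S)\leqslant 3k+6n-5$.
\end{thr}

We use Theorem~\ref{thrrank} to get an almost linear bound under a genericity assumption on a single generator. The remaining generators are arbitrary and may depend on it.

\begin{thr}\label{thrgen}
There are an absolute constant $C$ and, for every $n\geqslant 3$, a non-zero integer polynomial $\Pi_n$ in the differences of $n$ variables with the following property. Let $\operatorname{char}\F=0$, let $S$ generate $\sln(\F)$, and assume that the eigenvalues of some $A\in L_1$ satisfy $\Pi_n(a_0,\ldots,a_{n-1})\neq0$. Then
$$\ell(S)\leqslant n\cdot2^{\,C(\log_2n)^{4/5}}.$$
\end{thr}

In the language of quantum control, this determines the exponent of the worst-case Lie length for almost every drift Hamiltonian.

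\begin{cor}\label{corsu}
For almost every $A\in\sun$, the largest Lie length of a generating set of $\sun$ containing $A$ lies between $n-1$ and $n^{1+o(1)}$.
\end{cor}

We do not settle Question~\ref{quest} in characteristic zero for arbitrary $S$. For the sets not covered by Theorems~\ref{thrrank} and~\ref{thrgen}, we have no subquadratic bound.

\section{Warm-up}

The dimensions of the spaces $L_k$ do not change under extension of scalars. Hence we can assume that $\F$ is algebraically closed, and we can treat a generating set of $\sun$ as a generating set of $\sln(\mathbb C)$.

Our upper bound is obtained in two stages: we find a rank-one matrix in some $L_k$, and then we produce all other matrices from it. For associative words, this scheme is due to Pappacena~\cite{Papp}, and Shitov~\cite{Shi} runs it with square-zero matrices. Their first stage uses polynomials in a matrix $A$, which has at most $n$ eigenvalues. We only have polynomials in $\ad A$, which may have $n^2-n+1$ eigenvalues. This is enough when the other generator is sparse.

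\begin{lem}\label{lemlow}
Let $A=\diag(a_0,\ldots,a_{n-1})$ be traceless, and let the differences $a_i-a_j$ with $i\neq j$ be pairwise distinct. Then $A$ and $B=\sum_i(E_{i,i+1}-E_{i+1,i})$ generate $\sln(\F)$, and $\ell(\{A,B\})\geqslant n-1$.
\end{lem}

\begin{proof}
For a polynomial $P$, the $(i,j)$ entry of $P(\ad A)B$ is $P(a_i-a_j)B_{ij}$. Lagrange interpolation gives all the matrices $E_{i,i+1}$ and $E_{i+1,i}$, and these generate $\sln(\F)$. By induction, every matrix in $L_k$ vanishes at the positions $(i,j)$ with $|i-j|>k$.
\end{proof}

If $B$ is dense, the same interpolation needs degree about $n^2$ to isolate one entry, so we pass to polynomials in several variables. A \textit{route} of length $T$ is a sequence $\omega=((i_0,j_0),\ldots,(i_T,j_T))$ of matrix positions such that, for every $\tau\geqslant1$, we have $i_\tau=i_{\tau-1}$ or $j_\tau=j_{\tau-1}$. Its \textit{profile} is the tuple of linear forms
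$$z_\omega(\xi)=(\xi_{i_0}-\xi_{j_0},\ldots,\xi_{i_T}-\xi_{j_T})$$
in the variables $\xi=(\xi_0,\ldots,\xi_{n-1})$.

\begin{lem}\label{lemroute}
Let $A,B\in L_1$ with $A=\diag(a)$. There are scalars $b(\omega)$ such that, for every polynomial $P$ in $T+1$ variables,
$$\sum_\omega b(\omega)\,P(z_\omega(a))\,E_{i_T,j_T}\in L_{\deg P+T+1},$$
where the sum is over the routes of length $T$. If $j_\tau=j$ for all $\tau$ and $i_\tau\neq i_{\tau-1}$ for all $\tau\geqslant 1$, then $b(\omega)=B_{i_Ti_{T-1}}\cdots B_{i_1i_0}B_{i_0j}$.
\end{lem}

\begin{proof}
We have $[B,E_{i,j}]=\sum_lB_{li}E_{l,j}-\sum_lB_{jl}E_{i,l}$. Define $b(\omega)$ as $B_{i_0j_0}$ times the product, over $\tau\geqslant1$, of the $(i_\tau,j_\tau)$ entries of $[B,E_{i_{\tau-1},j_{\tau-1}}]$. If $P$ is the monomial with exponents $\alpha_0,\ldots,\alpha_T$, then the sum in question equals
$$(\ad A)^{\alpha_T}(\ad B)\cdots(\ad A)^{\alpha_1}(\ad B)(\ad A)^{\alpha_0}B.$$
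The general case follows by linearity.
\end{proof}

There are at most $2^Tn^{T+2}$ routes, so a count of coefficients suggests that degree close to $n$ might isolate one of them when $T$ is large. The points $z_\omega(a)$ are not in general position, even for generic $a$, but Claim~\ref{clint} below shows that the obstructions come only from routes with few distinct indices.

\section{The proof of Theorem~\ref{thrp}}

Let $x_0,\ldots,x_{n-1}$ be the standard basis of $\F^n$, and let $x_i=0$ for all other $i$. Since $n$ is a power of $p$, the number $\binom{i+j}{i}$ vanishes in $\F$ whenever $i,j<n\leqslant i+j$. Hence the rule
$$x_ix_j=\binom{i+j}{i}x_{i+j}$$
makes $\F^n$ a subalgebra of the divided power algebra. It is commutative and associative, it has unit $x_0$, and the map $J:x_i\mapsto x_{i-1}$ is its derivation. We identify $f\in\F^n$ with the matrix of multiplication by $f$, and we write $f^{(m)}$ for its $m$th derivative. For $Y=I+J$, we have $Y^n=I$ and $K=x_{n-1}Y^2$, and also
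\begin{equation}\label{eqcomm}
[J,x_iY^j]=x_{i-1}Y^j,\qquad Y^jf=\sum_{m=0}^j\binom jmf^{(m)}Y^{j-m}.
\end{equation}

\begin{claim}\label{clbasis}
The matrices $x_iY^j$ with $0\leqslant i,j<n$ form a basis of $\Mat_n(\F)$.
\end{claim}

\begin{proof}
It suffices to check that the matrices $x_iJ^j$ are independent. If $m$ is the least index with $f_m\neq0$, then the operator $\sum_{j<n}f_jJ^j$ sends the vector $x_m$ to $f_m$.
\end{proof}

\begin{claim}\label{clgen}
The Lie algebra $\mathcal L$ generated by $J$ and $K$ is $\sln(\F)$.
\end{claim}

\begin{proof}
Both generators are traceless because $n\geqslant5$. Applying $\ad J$ to $K$ repeatedly, we get $x_iY^2\in\mathcal L$ for all $i$. Let $W$ be the span of $x_0,\ldots,x_{n-2}$, and assume that $WY^j\subset\mathcal L$ for some $j\geqslant2$. By~\eqref{eqcomm}, the following congruences hold modulo $WY^j$:
\begin{align*}
[x_1Y^2,x_{n-2}Y^j]&\equiv(2x_1x_{n-3}-jx_{n-2})Y^{j+1}=-(j+4)\,x_{n-2}Y^{j+1},\\
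[x_2Y^2,x_{n-2}Y^j]&\equiv(2x_2x_{n-3}-jx_1x_{n-2})Y^{j+1}=(j+2)\,x_{n-1}Y^{j+1}.
\end{align*}
As $p$ is odd, one of $j+2$, $j+4$ is non-zero in $\F$, and repeated use of $\ad J$ gives $WY^{j+1}\subset\mathcal L$. By induction and the equality $Y^n=I$, the algebra $\mathcal L$ contains $\sum_jWY^j$, which is $[J,\Mat_n(\F)]$ by Claim~\ref{clbasis}.

The brackets of $J$ with $E_{i,i}$, $E_{i+1,i}$ and $E_{i+2,i}$ now show that $\mathcal L$ contains all $E_{i,i+1}$, all traceless diagonal matrices, and all differences $E_{i+1,i}-E_{i+2,i+1}$. Since $[E_{3,3}-E_{0,0},E_{1,0}-E_{2,1}]=E_{1,0}$, it contains all $E_{i+1,i}$ as well.
\end{proof}

The weight used below is similar to the gradings of Hamiltonian algebras that appear in the theory of thin Lie algebras, see~\cite{CM}.

\begin{proof}[Proof of Theorem~\ref{thrp}]
For $0\leqslant i<n$ and all integers $j\geqslant2$, we put
$$w(i,j)=(j-1)(n-1)-i+1.$$
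Let $M_k$ be the span of $J$ and of those $x_iY^j$ that have $j\geqslant2$ and $w(i,j)\leqslant k$. Then $J,K\in M_1$, and $[J,M_k]\subset M_{k+1}$ by~\eqref{eqcomm}. When we expand $[K,x_iY^j]$ by~\eqref{eqcomm}, the terms with $m=0$ cancel. What remains is a combination of the matrices $x_{n-1+i-m}Y^{j+2-m}$ with $1\leqslant m\leqslant j$. Here the exponent of $Y$ is at least two, and
$$w(n-1+i-m,\,j+2-m)=w(i,j)+1-(m-1)(n-2)\leqslant w(i,j)+1.$$
Therefore $[K,M_k]\subset M_{k+1}$, and we get $L_k\subset M_k$ for all $k\geqslant1$.

The matrix $x_1Y=[J,x_2Y]$ is traceless and belongs to the basis of Claim~\ref{clbasis}. It does not occur in the expansion $J=x_0Y-x_0Y^0$. Every $x_iY^j$ is itself a basis element, and for $j\geqslant2$ it can equal $x_1Y$ only if $i=1$ and $j\geqslant n+1$. So $x_1Y\notin M_k$ for $k<w(1,n+1)=n^2-n$, which together with Claim~\ref{clgen} proves the theorem.
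\end{proof}

\section{The proof of Theorem~\ref{thrrank}}

In this section, $\F$ is algebraically closed of characteristic zero. We write the given rank-one matrix in $L_k$ as $vf$, with a column $v$ and a row $f$, and we put $N=3k+6n-4$. Let $R=\F[[t]]$, and let $\ord$ denote the order of a Laurent series at $t=0$. The set
$$\Lambda=\{ty_1+t^2y_2+\ldots\,:\,y_j\in L_j\}$$
is closed under brackets. It is also invariant under conjugation by the group $\Gamma\subset\operatorname{SL}_n(R)$ generated by the matrices $\exp(uts)$ with $u\in\F$ and $s\in S$, because such a matrix acts as $\exp(ut\ad s)$.

The image of $\Gamma$ in $\operatorname{SL}_n(R/t^N)$ is generated by one-parameter algebraic subgroups, so it is a connected algebraic group over $\F$, see~\cite[Proposition~7.5]{Hum}. We call a subset of $\Gamma^r$ \textit{open} if it is the preimage of a Zariski open subset of the $r$th power of this group. Thus non-empty open sets are dense, and finitely many of them always have a common point.

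\begin{claim}\label{clspan}
The $R$-span of $\Gamma v$ contains every column divisible by $t^{n-1}$, and the $R$-span of $f\Gamma$ contains every row divisible by $t^{n-1}$.
\end{claim}

\begin{proof}
Since $S$ has no non-trivial invariant subspace, $\F^n$ has a basis of vectors $s_1\cdots s_jv$ with $s_i\in S$ and $0\leqslant j\leqslant n-1$. Replacing every $s_i$ by $\exp(ts_i)-I$, we get the vector $t^j(s_1\cdots s_jv+O(t))$ in the span of $\Gamma v$. The vectors in parentheses form a basis of $R^n$. The argument for rows is the same.
\end{proof}

We write $c(g)=fgv$ and $\kappa=\min_{g\in\Gamma}\ord c(g)$, so that $\kappa\leqslant n-1$ by Claim~\ref{clspan}. The set $U$ of those $g\in\Gamma$ with $\ord c(g)=\ord c(g^{-1})=\kappa$ is open and non-empty. We define
$$\Delta(g,h)=c(g)\,c(h)\,c(h^{-1}g^{-1})+c(g^{-1})\,c(h^{-1})\,c(gh).$$
Comparing the two orientations of a cycle in this way is the usual test for an invariant symplectic form in groups generated by transvections, see~\cite{GHS}. We need to know at which order the test fails.

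\begin{claim}\label{cldelta}
There are $g,h\in\Gamma$ such that $\ord\Delta(g,h)\leqslant3\kappa+2n-1$.
\end{claim}

\begin{proof}
Assume the contrary. Let $d(g)$ be the image of $t^{-\kappa}c(g)$ in $\bar R=R/t^{2n}$. For $g\in U$, we consider the unit $\chi(g)=-d(g^{-1})/d(g)$. Our assumption gives
\begin{equation}\label{eqchi}
\chi(gh)\,d(g)+\chi(h)\,d(g^{-1})=0\quad\text{whenever $g\in\Gamma$ and $h,gh\in U$}.
\end{equation}
In particular, $\chi(gh)=\chi(g)\chi(h)$ if $g,h,gh\in U$.

For $g\in\Gamma$, we put $\psi(g)=\chi(gh)/\chi(h)$ with any $h\in U\cap g^{-1}U$. If $h'$ is another such element, we take $y$ with $y,\,gy,\,h^{-1}y,\,h'^{-1}y\in U$, and we see that both choices give the value $\chi(gy)/\chi(y)$. So $\psi$ is well defined. Taking $h$ with $h,g'h,gg'h\in U$, we get $\psi(gg')=\psi(g)\psi(g')$. Now
$$\pi(g)=\diag\left(\psi(g)\,g,\ (g^{-1})^\top\right)$$
is a representation of $\Gamma$ on $\bar R^{2n}$. Let $\zeta$ be the column with blocks $v,f^\top$, and let $\eta$ be the row with blocks $f,v^\top$. By~\eqref{eqchi}, we have
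\begin{equation}\label{eqpi}
\eta\,\pi(g)\,\zeta=\psi(g)c(g)+c(g^{-1})=0\quad\text{in $\bar R$, for all $g\in\Gamma$}.
\end{equation}

For $s\in S$, the constant term of $\psi(\exp(uts))$ is a homomorphism from $(\F,+)$ to $\F^\times$. Computing it with a fixed $h\in U$, we see that it agrees with a rational function $r(u)$ for all but finitely many $u$. The identity $r(2u)=r(u)^2$ forces $r$ to be constant, so this homomorphism is trivial. Consequently,
$$\pi(\exp(ts))=I+t\tilde s+O(t^2),\quad\text{where $\tilde s=\diag(s+\sigma_sI,\,-s^\top)$ and $\sigma_s\in\F$}.$$

The two diagonal blocks of the matrices $\tilde s$ define simple modules over the free algebra on $S$. Suppose these modules are isomorphic. Then comparing traces gives $\sigma_s=0$, so the automorphism $y\mapsto-y^\top$ agrees with a conjugation on $S$, and hence on all of $\sln(\F)$. This is false for $y=\diag(1,1,-2,0,\ldots,0)$.

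The modules are therefore non-isomorphic, and $\zeta$ generates their direct sum. So there are $s_1,\ldots,s_j\in S$ with $j\leqslant2n-1$ and $\eta\,\tilde s_1\cdots\tilde s_j\,\zeta\neq0$. Replacing every $\tilde s_i$ in this expression by $\pi(\exp(ts_i))-I$, we get an element of $\bar R$ with a non-zero coefficient at $t^j$, which contradicts~\eqref{eqpi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrrank}]
Let $\Phi\in\Mat_n(\F)$ satisfy $\tr(\Phi y)=0$ for all $y\in L_{N-1}$. We need to show that $\Phi$ is scalar. Note that $\ord\tr(\Phi\lambda)\geqslant N$ for all $\lambda\in\Lambda$.

Given $g_1,g_2,\ldots\in\Gamma$, we write $e_i=g_ivfg_i^{-1}$ and $c_{ij}=c(g_i^{-1}g_j)$. Then $t^ke_i\in\Lambda$. We also write $\alpha=c_{12}c_{23}c_{31}$ and $\beta=c_{21}c_{32}c_{13}$, so that $\alpha+\beta=\Delta(g_1^{-1}g_2,g_2^{-1}g_3)$. Let $\Omega$ be the set of triples $(g_1,g_2,g_3)$ such that $\ord c_{ij}=\kappa$ for all $i\neq j$ and $\ord(\alpha+\beta)\leqslant3\kappa+2n-1$. This set is open, and it is non-empty by Claim~\ref{cldelta}.

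For a triple in $\Omega$ and $i\neq j$, we put $q_{ij}=fg_i^{-1}\Phi g_jv/c_{ij}$. Direct computation gives
\begin{align*}
\tr(\Phi[e_i,e_j])&=c_{ij}c_{ji}(q_{ji}-q_{ij}),\\
\tr(\Phi[e_1,[e_2,e_3]])&=\alpha(q_{31}-q_{12})+\beta(q_{13}-q_{21}).
\end{align*}
These series have orders at least $N-2k$ and $N-3k$, respectively. The first identity shows that $\ord(q_{ij}-q_{ji})\geqslant N-2k-2\kappa$, and then the second one shows that $(\alpha+\beta)(q_{13}-q_{12})$ has order at least $N-3k$. Therefore
$$q_{ij}\equiv q_{ji}\quad\text{and}\quad q_{12}\equiv q_{13}\pmod{t^mR},\quad\text{where $m=N-3k-3\kappa-2n+1$}.$$

We fix $g_1,g_2$ such that the open set of pairs $(g_3,g_4)$ with $(g_1,g_2,g_3)\in\Omega$ and $(g_3,g_4,g_1)\in\Omega$ is non-empty. On this set, we have $q_{34}\equiv q_{31}\equiv q_{13}\equiv q_{12}$, that is,
$$\ord\left(fg_3^{-1}(\Phi-q_{12}I)g_4v\right)\geqslant m+\kappa.$$
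This is a closed condition on $(g_3,g_4)$, because $t^\kappa q_{12}\in R$ and $m+2\kappa\leqslant N$. Hence it holds for all $g_3,g_4\in\Gamma$. By Claim~\ref{clspan}, every entry of $\Phi-q_{12}I$ has order at least
$$m+\kappa-2(n-1)=2n-1-2\kappa\geqslant1.$$
Since the entries of $\Phi$ lie in $\F$, the matrix $\Phi$ is scalar.
\end{proof}

\section{The proof of Theorem~\ref{thrgen}}

We fix an integer $q\geqslant2$, and we call a route \textit{rich} if more than $q$ different numbers occur among its indices $i_\tau,j_\tau$. The pairs $\{i_\tau,j_\tau\}$ are the edges of a connected graph on these indices, so the profile of a rich route contains $q$ linearly independent forms. Let $Z_T$ be the set of profiles of the rich routes of length $T$, and put
$$h=\lceil n^{2/q}\rceil,\qquad\mu=2^{T+1}qh,\qquad D_T=4n(T+1)\mu.$$
We split $Z_T$ into \textit{clusters} according to the integer vector $\bar z=z(0,1,\ldots,n-1)$.

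\begin{claim}\label{clcluster}
There is $\delta\in\mathbb Q^n$ with the following property. For every $z\in Z_T$, some rational polynomial $Q_z$ of degree at most $\mu$ equals one at $z(\delta)$ and vanishes at $z'(\delta)$ for all other $z'$ in the cluster of $z$.
\end{claim}

\begin{proof}
A route is determined by $j_0$, the differences $i_\tau-j_\tau$, and a choice, for every step, of an index that stays unchanged. Hence every cluster is a union of at most $2^T$ \textit{families}, where the profiles in one family come from routes that differ by adding a constant to all indices. A family has at most $n$ members.

Consider one family, and choose $q$ coordinates at which the forms of one member, and hence of every member, are independent. If we identify $\xi_i$ with the Laurent monomial $y^i$, then different members $z,z'$ satisfy $z-z'=(1-y^s)z$ with $s\neq0$. So the chosen $q$ coordinates of $z-z'$ are independent too. For a uniformly random $\delta\in\{1,\ldots,h\}^n$, they all vanish with probability at most $h^{-q}\leqslant n^{-2}$. By the union bound, there is $\delta$ for which the chosen coordinates of $z(\delta)$ map the family injectively into $\{1-h,\ldots,h-1\}^q$. Lagrange interpolation on this grid shows that every function on the family has the form $z\mapsto Q(z(\delta))$ with $\deg Q\leqslant2q(h-1)$.

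The last property is a Zariski open condition on $\delta$. So we can choose $\delta\in\mathbb Q^n$ that satisfies it for all families at once and makes the points $z(\delta)$, $z\in Z_T$, pairwise distinct. Now fix $z$. For each family in its cluster, there is a polynomial of degree at most $2qh$ that equals one at $z(\delta)$ and vanishes at the points of the family other than $z(\delta)$. This is clear if $z$ belongs to the family. Otherwise we take $1-\lambda Q$, where $\lambda$ is an affine function that vanishes at $z(\delta)$ and at no point of the family, and $Q$ interpolates $1/\lambda$ on the family. We define $Q_z$ as the product of these polynomials.
\end{proof}

\begin{claim}\label{clint}
There is a non-zero integer polynomial $\Theta_T$ in the differences $\xi_i-\xi_j$ such that, if $a\in\F^n$ and $\Theta_T(a)\neq0$, then every function $Z_T\to\F$ has the form $z\mapsto P(z(a))$ with $\deg P\leqslant D_T$.
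\end{claim}

\begin{proof}
Consider the matrix whose rows are indexed by $z\in Z_T$, whose columns are indexed by the monomials of degree at most $D_T$, and whose entries are the values of these monomials at $z(\xi)$. It suffices to find one real $\xi$ at which the rows are independent, since then we can take for $\Theta_T$ a suitable maximal minor (or $1$ if $Z_T$ is empty).

We take $\xi_i=i+\varepsilon\delta_i$, with $\delta$ as in Claim~\ref{clcluster}, so that $z(\xi)=\bar z+\varepsilon z(\delta)$. For $z\in Z_T$, we define a polynomial in $X=(X_0,\ldots,X_T)$ by
$$P_z(X)=Q_z\left(\frac{X-\bar z}{\varepsilon}\right)\prod_{\tau=0}^T\ \prod_{\substack{\nu\in\mathbb Z,\ |\nu|<n\\ \nu\neq\bar z_\tau}}\left(\frac{X_\tau-\nu}{\bar z_\tau-\nu}\right)^{\mu+1}.$$
Its degree is at most $\mu+(T+1)(2n-2)(\mu+1)\leqslant D_T$. We evaluate it at $z'(\xi)$ and let $\varepsilon\to0$. If $z'$ is in the cluster of $z$, then the first factor equals $Q_z(z'(\delta))$, and the double product tends to one. Otherwise the first factor is $O(\varepsilon^{-\mu})$, and the double product is $O(\varepsilon^{\mu+1})$. So the square matrix with entries $P_z(z'(\xi))$ tends to the identity, and it is invertible for small $\varepsilon\neq0$.
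\end{proof}

It remains to find a rich route with a non-zero coefficient in Lemma~\ref{lemroute}.

\begin{claim}\label{clwalk}
Every strongly connected directed graph without loops on $n\geqslant2r$ vertices has a walk $j\to i_0\to\ldots\to i_T$ with $T\leqslant r^2$ in which the vertices $i_\tau$ differ from $j$ and take at least $r$ different values.
\end{claim}

\begin{proof}
A path with $r+1$ vertices would do, so we assume that every path has at most $r$ vertices. We start with a set $V$ consisting of one vertex. While $|V|<r$, we take an arc leaving $V$ and add to $V$ the vertices of a shortest path from its head back to $V$. The subgraph induced on $V$ stays strongly connected, and we stop with $r\leqslant|V|<2r$. There is an arc $j\to i_0$ with $j\notin V$ and $i_0\in V$. From $i_0$, we visit $r-1$ other vertices of $V$ by following $r-1$ paths inside $V$, each with less than $r$ arcs.
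\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrgen}]
Let $\Sigma$ be the product of all the non-zero forms $\xi_i-\xi_j-\xi_{i'}+\xi_{j'}$. For $n<2^{32}$, we put $\Pi_n=\Sigma$ and use the trivial bound, with $C$ large enough. For the remaining $n$, we take $q=\lfloor(\log_2n)^{1/5}\rfloor$, so that $q\geqslant2$ and $n\geqslant2q^2$, and we put
$$\Pi_n=\Sigma\cdot\Theta_0\Theta_1\cdots\Theta_{q^4}.$$
The eigenvalues of $A$ are distinct, so we can assume $A=\diag(a)$.

Since $\F$ is infinite, some $B\in L_1$ is non-zero at every position at which some element of $S$ is non-zero. We draw an arc $j\to i$ if $i\neq j$ and $B_{ij}\neq0$. The resulting graph is strongly connected, because $S$ has no non-trivial invariant coordinate subspace. Claim~\ref{clwalk} with $r=q^2$ gives a rich route
$$\omega_0=((i_0,j),\ldots,(i_T,j)),\qquad T\leqslant q^4,$$
and a set $\mathcal T$ of $q^2$ moments $\tau$ at which the indices $i_\tau$ are pairwise distinct. We have $b(\omega_0)\neq0$ by Lemma~\ref{lemroute}. As $i_\tau\neq j$ for all $\tau$, no other route has the same profile.

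By Claim~\ref{clint}, there is a polynomial $P$ of degree at most $D_T$ that equals one at $z_{\omega_0}(a)$ and vanishes at $z_\omega(a)$ for all other rich routes $\omega$ of length $T$. If $\omega$ is not rich, then the coordinates of $z_\omega(a)$ take at most $q(q-1)+1<q^2$ different values. Therefore the polynomial
$$P(X)\prod_{\tau,\tau'\in\mathcal T,\ \tau<\tau'}(X_\tau-X_{\tau'})$$
is non-zero at $z_\omega(a)$ if and only if $\omega=\omega_0$. Lemma~\ref{lemroute} now gives $E_{i_T,j}\in L_k$ with
$$k\leqslant D_T+q^4+T+1=O\left(n\cdot q^5\,2^{q^4}n^{2/q}\right).$$
We have $q^4\leqslant(\log_2n)^{4/5}$ and $n^{2/q}\leqslant2^{4(\log_2n)^{4/5}}$, so Theorem~\ref{thrrank} gives the desired bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corsu}]
The non-zero polynomial $\Pi_n$ depends only on the differences of its variables, so it is non-zero at almost every purely imaginary vector with zero sum. Thus Theorem~\ref{thrgen} applies to almost every $A\in\sun$. For such $A$, written in an orthonormal eigenbasis, the lower bound follows from Lemma~\ref{lemlow}, because $\Sigma$ divides $\Pi_n$ and the matrix $B$ of that lemma is skew-Hermitian.
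\end{proof}

We do not know whether the factor $n^{o(1)}$ in Theorem~\ref{thrgen} can be replaced by a constant, or whether the assumption on $A$ can be dropped. Theorem~\ref{thrp} shows that any proof of a subquadratic bound for all generating sets of $\sln(\mathbb C)$ has to use the characteristic of the field.

\end{document}
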